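\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\title{Dimension and support size for ranking laws of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sorting $n$ independent, almost surely distinct random variables produces a random permutation. Turvey proved that the possible laws of this permutation form a set of dimension $d(n)=\sum_{j=2}^n\binom nj(j-1)!$. We show that if each variable takes at most $k$ values, then the dimension is exactly
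\[
\min\{n(k-1),\,d(n)\}
\]
for all $n$ and $k$. Full dimension is therefore first reached at $k\sim e(n-2)!$.

We also prove that the least $k$ which suffices to obtain every law is asymptotic to $e(n-1)!$. In fact, there is a full dimensional set of laws for which each of the $n$ variables must take at least $(1-o(1))e(n-1)!$ values. These results answer Turvey's questions on the dimension for bounded supports and on the asymptotic growth of the support size.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu_1,\ldots,\mu_n$ be probability measures on $\R$, no two of which share an atom, and let $X_i\sim\mu_i$ be independent. Their \textbf{ranking law} is the probability distribution $p$ on $S_n$ given by
\[
p_\sigma=\P(X_{\sigma(1)}<\cdots<X_{\sigma(n)}).
\]
We call $(\mu_1,\ldots,\mu_n)$ a \textbf{realisation} of $p$, and we call $p$ \textbf{achievable} if it has a realisation. Write $\cA_n$ for the set of achievable laws, and $\cA_{n,k}$ for the set of laws with a realisation in which every support has at most $k$ points. These sets are semialgebraic. The facts we use about their dimension are listed in Appendix~\ref{app:dim}. Put
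\[
d(n)=\sum_{j=2}^n\binom nj(j-1)!,\qquad K_n=\sum_{j=0}^{n-1}\frac{(n-1)!}{j!}.
\]
Then $d(n)\sim e(n-1)!$, and $K_n=\lfloor e(n-1)!\rfloor$ for $n\ge2$.

Babson, Duchin, Iseli, Poggi-Corradini, Thurston and Tucker-Foltz \cite{babson} proved that $\dim\cA_n\le d(n)$ and conjectured equality. Turvey \cite{turvey} proved the conjecture, by a construction which shows that $\dim\cA_{n,k}=d(n)$ for $k\ge K_n$. He asked for the value of $\dim\cA_{n,k}$ for every $k$, and whether the threshold $K_n$ can be lowered \cite[Section 6, Problem 2]{turvey}. Our first theorem gives the complete answer.

\begin{theorem}\label{thm:dimension}
For all $n\ge2$ and $k\ge1$,
\[
\dim\cA_{n,k}=\min\{n(k-1),\,d(n)\}.
\]
Moreover, for every $L\ge n$, the ranking laws of measures with
\[
\supp\mu_i=\{s\in\{1,\ldots,L\}: s\equiv i \pmod n\}
\]
form a set of dimension $\min\{L-n,\,d(n)\}$.
\end{theorem}

So the least $k$ giving full dimension is $1+\lceil d(n)/n\rceil\sim e(n-2)!$, which is smaller than $K_n$ by a factor asymptotic to $n$. For $n=3,4,5$ it equals $3,6,18$, while $K_n=5,16,65$.

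A set of full dimension need not be all of $\cA_n$. By \cite[Theorem 5.4]{babson} there is a least integer $k(n)$ with $\cA_{n,k(n)}=\cA_n$, and Turvey asked for its value and its asymptotic growth \cite[Section 6, Problem 1]{turvey}. Counting parameters gives $k(n)\ge1+d(n)/n$, and we know of no better lower bound in the literature. Theorem~\ref{thm:dimension} might suggest that this bound is close to the truth. Our second theorem shows that it is not, and determines the growth of $k(n)$ including the constant.

\begin{theorem}\label{thm:support}
For all $n\ge2$,
\[
(1-5n^{-1/3})K_n\le k(n)\le K_n .
\]
In particular $k(n)\sim e(n-1)!$. Moreover, there is a relatively open semialgebraic set $\cH_n\subset\cA_n$ of dimension $d(n)$ such that every realisation of every law in $\cH_n$ satisfies
\[
|\supp\mu_i|\ge(1-5n^{-1/3})K_n\qquad\text{for all } 1\le i\le n.
\]
\end{theorem}

It follows that the \emph{total} number of atoms needed in the worst case is asymptotic to $e\,n!$. The upper bound in Theorem~\ref{thm:support} is a routine convexity argument, and the substance of the theorem is the lower bound. We do not determine $k(n)$ exactly.

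Finitely supported realisations are studied in \cite{babson} under the name of weighted words. For three variables, and with only the pairwise probabilities recorded, the achievable set was described by Abels and Vinberg \cite{abels} in terms of a nilpotent Lie semigroup. Podobryaev \cite{podobryaev} bounded the number of atoms needed on the boundary of that set using control theory. Gaven\v{c}iak, Haeupler and Rozho\v{n} \cite{dice} recently proved that dice with equally likely faces need between $2^{\Omega(n)}$ and $2^{O(n\log n)}$ faces to produce the uniform law. Their lower bound comes from divisibility, so it does not apply when the masses are arbitrary.

We now describe the proofs. For Theorem~\ref{thm:dimension}, we encode a realisation as a product $\prod_s(1+t_sx_{c_s})$ in a noncommutative algebra, where $t_s$ is the mass of the $s$th atom and $c_s$ is the variable it belongs to. This algebra goes back to Milnor \cite{milnor}, and the product is a truncated signature of an axis-parallel path, as in \cite{toric}. The classical Lie bracket argument of control theory, see Krener \cite{krener}, shows that for \emph{some} sequence $(c_s)$ each new atom raises the rank until it is full. That argument does not control how the atoms are shared among the variables. We use the sequence $1,2,\ldots,n,1,2,\ldots$, for which a shift is the same as a relabelling. Because of this symmetry, if one atom fails to raise the rank then so does every later atom. The proof does not use the result of \cite{turvey}, so it also gives a short new proof of that result.

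For Theorem~\ref{thm:support}, we use the standard tropical device of giving each atom a mass $\varepsilon^{w}$, where we call $w$ its cost. For small $\varepsilon$, the ranking law reveals the least cost at which each word can be spelled from left to right. We choose the costs so that, for about $K_n$ words $\tau$, deleting certain letters from $\tau$ changes this least cost by a prescribed amount $\pm y(\tau)$. In any other realisation, this bounds the costs of certain individual atoms in a cheapest spelling of $\tau$. The numbers $y(\tau)$ are distinct, and a comparison with words of length two then forces the cheapest spellings of different words to be almost disjoint.

\section{Preliminaries}

Let $[n]=\{1,\ldots,n\}$. All \textbf{words} in this paper are finite sequences of \emph{distinct} letters of $[n]$. We write $\supp(u)$ for the set of letters of $u$. We write $u\setminus S$ for the word left after deleting the letters in $S$, and abbreviate $u\setminus\{a\}$ to $u\setminus a$. There are $K_n$ words on $n-1$ given letters, counting the empty word.

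For an achievable law $p$ and a word $u=u_1\cdots u_j$, set
\[
q_u=q_u(p)=\P(X_{u_1}<\cdots<X_{u_j}).
\]
This is a sum of coordinates of $p$, so it does not depend on the realisation. It equals $1$ if $j\le1$. If $u$ and $u'$ have no common letter, then independence gives the shuffle identity
\begin{equation}\label{eq:shuffle}
q_uq_{u'}=\sum_{z\in u\circ u'}q_z ,
\end{equation}
where $u\circ u'$ is the set of words obtained by interleaving $u$ and $u'$.

Let $\cB$ be the set of nonempty words whose last letter is their largest. A set of $j\ge1$ letters supports $(j-1)!$ such words, so
\[
N:=|\cB|=n+d(n).
\]

A \textbf{configuration} is a finite set of points of $\R$, each with a \textbf{colour} in $[n]$, in which every colour is used. An \textbf{occurrence} of a word $u_1\cdots u_j$ is a sequence of points $z_1<\cdots<z_j$ with colours $u_1,\ldots,u_j$. Suppose that each point $z$ is given a mass $t_z\ge0$, and that the total mass $Z_i$ of colour $i$ is positive for every $i$. Dividing the masses of colour $i$ by $Z_i$ gives a probability measure $\mu_i$, and every finitely supported realisation arises in this way. The resulting ranking law $p$ satisfies
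\begin{equation}\label{eq:occ}
\sum_{O\text{ an occurrence of }u}\ \prod_{z\in O}t_z\;=\;q_u(p)\prod_{i\in\supp(u)}Z_i .
\end{equation}

\section{Upper bounds}

The bound $\dim\cA_n\le d(n)$ is due to \cite{babson}, and Lemma~\ref{lem:cara} below is a quantitative form of their finite support theorem. We include proofs, since both follow quickly from the next lemma.

\begin{lemma}\label{lem:determined}
Let $z$ be a word and let $i$ be one of its letters. On $\cA_n$, the function $q_z$ is a polynomial in the functions $q_u$ and $q_{ui}$, where $u$ ranges over words on $\supp(z)\setminus\{i\}$.
\end{lemma}

\begin{proof}
Write $z=uiu'$ and use induction on the length of $u'$. The claim is trivial if $u'$ is empty. Otherwise apply \eqref{eq:shuffle} to $ui$ and $u'$. One term on the right is $q_z$. In every other term, fewer than $|u'|$ letters follow $i$, so the induction hypothesis applies to it.
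\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}, upper bounds]
Apply Lemma~\ref{lem:determined} with $i$ the largest letter of $z$, and use induction on the length of $z$. This shows that every $q_z$ is a polynomial in the $d(n)$ functions $q_u$ with $u\in\cB$ and $|u|\ge2$. Hence $\cA_n$ lies in a polynomial image of $\R^{d(n)}$, and each of its semialgebraic subsets has dimension at most $d(n)$.

The laws obtained from a fixed configuration of $L$ points lie in a polynomial image of a product of simplices of total dimension $L-n$. They depend only on the sequence of colours. The set $\cA_{n,k}$ is a finite union of such sets of laws with $L\le nk$, so $\dim\cA_{n,k}\le n(k-1)$.
\end{proof}

We use the following form of Carath\'eodory's theorem, due to Richter \cite{richter}. Given a probability measure on a measurable space and $m$ integrable real functions, some convex combination of at most $m+1$ Dirac masses gives these functions the same integrals.

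\begin{lemma}\label{lem:cara}
In any realisation, any one measure $\mu_i$ can be replaced by a measure supported on at most $K_n$ points, without changing the other measures or the ranking law. Consequently $k(n)\le K_n$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of real numbers which are not atoms of any $\mu_j$ with $j\ne i$. Then $\mu_i(\Omega)=1$. For each of the $K_n-1$ nonempty words $u=u_1\cdots u_j$ avoiding $i$, we have
\[
q_{ui}=\int_\Omega\P(X_{u_1}<\cdots<X_{u_j}<t)\,d\mu_i(t).
\]
By Richter's theorem, some probability measure on at most $K_n$ points of $\Omega$ has the same integrals. Substituting it for $\mu_i$ preserves $q_u$ and $q_{ui}$ for every word $u$ avoiding $i$. By Lemma~\ref{lem:determined}, it preserves the ranking law. The last claim follows by treating $i=1,\ldots,n$ in turn.
\end{proof}

\section{Lower bound on the dimension}

Let $\cR$ be the real associative algebra generated by $x_1,\ldots,x_n$, in which every monomial with a repeated generator is zero. The monomials $x_u=x_{u_1}\cdots x_{u_j}$ indexed by words form a basis. Note that
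\begin{equation}\label{eq:conj}
(1+tx_i)^{-1}=1-tx_i,\qquad (1+x_i)\,y\,(1+x_i)^{-1}=y+[x_i,y]
\end{equation}
for $y\in\cR$, because $x_iyx_i=0$. Let $\Gamma$ be the group generated by $1+x_1,\ldots,1+x_n$.

\begin{lemma}\label{lem:span}
The elements $hx_ih^{-1}$, with $h\in\Gamma$ and $i\in[n]$, span a space of dimension at least $N$.
\end{lemma}

\begin{proof}
The span contains each $x_i$ and is invariant under conjugation by $\Gamma$. By \eqref{eq:conj} it is closed under $y\mapsto[x_i,y]$. It therefore contains
\[
[x_{u_1},[x_{u_2},\ldots,[x_{u_{j-1}},x_{u_j}]\ldots]]
\]
for every $u=u_1\cdots u_j\in\cB$. Expand this bracket. Every monomial which appears is indexed by a rearrangement of $u$. The only one ending in $x_{u_j}$ is $x_u$, and it has coefficient $1$. Thus $x_u$ is the only monomial indexed by $\cB$ which appears, and the $N$ brackets are linearly independent.
\end{proof}

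For $s\ge1$, let $c_s\in[n]$ be congruent to $s$ modulo $n$. Let $t_1,t_2,\ldots$ be indeterminates, and let $\mathbb F$ be the field of real rational functions in them. In $\mathbb F\otimes\cR$ define
\[
g_0=1,\qquad g_s=(1+t_1x_{c_1})\cdots(1+t_sx_{c_s}),\qquad V_s=g_{s-1}x_{c_s}g_{s-1}^{-1}.
\]
The coefficients of $g_s$ and $V_s$ are polynomials. Since $x_{c_s}(1+t_sx_{c_s})=x_{c_s}$, we have
\begin{equation}\label{eq:derivative}
\frac{\partial g_L}{\partial t_s}=V_s\,g_L\qquad(1\le s\le L).
\end{equation}

\begin{lemma}\label{lem:independent}
The elements $V_1,\ldots,V_N$ are linearly independent over $\mathbb F$.
\end{lemma}

\begin{proof}
We first show that the whole sequence $(V_s)_{s\ge1}$ has rank at least $N$. By Lemma~\ref{lem:span}, choose linearly independent elements $h_jx_{i_j}h_j^{-1}$ for $1\le j\le N$. Every element of $\Gamma$ is a product of factors $1\pm x_i$, and setting $t_s=0$ skips the $s$th factor of $g_L$. So we can successively assign values in $\{0,1,-1\}$ to $t_1,t_2,\ldots$ in such a way that, for some $s_1<\cdots<s_N$,
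\[
g_{s_j-1}=h_j\quad\text{and}\quad c_{s_j}=i_j\qquad(1\le j\le N).
\]
At these values $V_{s_1},\ldots,V_{s_N}$ are linearly independent over $\R$. Some $N\times N$ minor of their coefficient matrix is therefore a nonzero polynomial, and they are independent over $\mathbb F$.

Now let $\theta$ be the $\R$-algebra endomorphism of $\mathbb F\otimes\cR$ which sends $t_s$ to $t_{s+1}$ and $x_{c_s}$ to $x_{c_{s+1}}$ for all $s$. It is well defined because $c_s\mapsto c_{s+1}$ is a permutation of $[n]$. We have $\theta(g_{s-1})=g_1^{-1}g_s$, and hence
\begin{equation}\label{eq:shift}
g_1\,\theta(V_s)\,g_1^{-1}=V_{s+1}.
\end{equation}
Suppose that the lemma is false. Then $V_{m+1}=\sum_{s=1}^mf_sV_s$ for some $m<N$ and $f_s\in\mathbb F$. Applying \eqref{eq:shift} repeatedly gives
\[
V_{m+1+j}=\sum_{s=1}^m\theta^j(f_s)V_{s+j}\qquad\text{for all }j\ge0.
\]
By induction, every $V_s$ lies in the span of $V_1,\ldots,V_m$. This contradicts the first paragraph.
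\end{proof}

For $L\ge n$, the \textbf{cyclic configuration} consists of the points $1,\ldots,L$, where $s$ has colour $c_s$. Let $P_L(t)$ be its ranking law when the point $s$ has mass $t_s$.

\begin{proposition}\label{prop:rank}
On a dense open subset of $(0,\infty)^L$,
\[
\rank DP_L(t)\ge\min\{L-n,\,d(n)\}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:derivative}, Lemma~\ref{lem:independent} and the invertibility of $g_L$, the Jacobian of the polynomial map $t\mapsto g_L(t)$ has a minor of size $\min\{L,N\}$ which is a nonzero polynomial. This minor is nonzero on a dense open set.

The coefficient of $x_u$ in $g_L(t)$ is the left side of \eqref{eq:occ}. So $g_L(t)$ is a polynomial function of $P_L(t)$ and the $n$ total masses $Z_i(t)$. The chain rule gives $\rank Dg_L(t)\le n+\rank DP_L(t)$. Since $N-n=d(n)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}, lower bounds]
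By Propositions~\ref{prop:rank} and~\ref{prop:jacobian}, the image of $(0,\infty)^L$ under $P_L$ has dimension at least $\min\{L-n,d(n)\}$. For $L=nk$ this image is contained in $\cA_{n,k}$.
\end{proof}

\section{Lower bound on the supports}

A \textbf{cost configuration} is a configuration in which each point $z$ has a real \textbf{cost} $w(z)$. The cost of an occurrence is the sum of the costs of its points. The \textbf{value} $v(u)$ of a word $u$ is the least cost of an occurrence of $u$, or $+\infty$ if there is none. Two cost configurations, with value functions $v$ and $v'$, are \textbf{close} if
\[
v(u)\le v'(u)+\tfrac1{10}\quad\text{and}\quad v'(u)\le v(u)+\tfrac1{10}\qquad\text{for every word }u.
\]

The proof has three steps. Lemma~\ref{lem:transfer} turns the problem into one about cost configurations. We then construct a cost configuration $W$, compute some of its values in Lemma~\ref{lem:values}, and deduce in Proposition~\ref{prop:rigid} that any configuration close to $W$ has many points of every colour. Finally, Lemma~\ref{lem:count} estimates how many.

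\begin{lemma}\label{lem:transfer}
Let $W$ be a cost configuration with at most $K_n$ points of each colour. There is a law $p\in\cA_n$ such that, for every realisation $(\nu_1,\ldots,\nu_n)$ of $p$ and every $i\in[n]$, some cost configuration close to $W$ has at most $|\supp\nu_i|$ points of colour $i$.
\end{lemma}

\begin{proof}
Let $\varepsilon=K_n^{-10n}$. Give each point $z$ of $W$ the mass $\varepsilon^{w(z)}$. Let $Z_1,\ldots,Z_n$ be the total masses and let $p$ be the ranking law.

Fix a realisation $(\nu_1,\ldots,\nu_n)$ of $p$ and a colour $i$. Apply Lemma~\ref{lem:cara} to each measure whose support has more than $K_n$ points. This does not increase $|\supp\nu_i|$, so we may assume that all supports have at most $K_n$ points. Let $W'$ consist of the atoms of these measures. An atom $z$ of $\nu_j$ is given colour $j$, and the cost $w'(z)$ defined by $\varepsilon^{w'(z)}=Z_j\nu_j(\{z\})$.

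For any word $u$, the quantity $m_u=q_u(p)\prod_{j\in\supp(u)}Z_j$ is the right side of \eqref{eq:occ} for both $W$ and $W'$. In either configuration, $u$ has at most $K_n^n=\varepsilon^{-1/10}$ occurrences. Hence
\[
\varepsilon^{v(u)}\le m_u\le\varepsilon^{v(u)-1/10},\qquad \varepsilon^{v'(u)}\le m_u\le\varepsilon^{v'(u)-1/10},
\]
where $\varepsilon^{+\infty}=0$. Thus $W$ and $W'$ are close.
\end{proof}

From now on, assume that $n\ge126$ and put $r=\lfloor(n-1)^{1/3}\rfloor-1$. Fix a partition
\[
[n]=\{1\}\cup A\cup B\cup C,\qquad |A|=|B|=r .
\]

\begin{definition}
A word is \textbf{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] It begins with $1$, contains every letter of $A\cup B$, and ends with a letter of $C$.
\item[(A2)] No letter of $A$ is adjacent to a letter of $B$.
\item[(A3)] Its first letter from $A$ precedes its last letter from $B$.
\end{enumerate}
The \textbf{core} of an admissible word is the part running from its first letter from $A$ to its last letter from $B$, inclusive. Let $M$ be the number of admissible words. Put $M_1=M$, and for $\ell\ne1$ let $M_\ell$ be the number of admissible words whose core contains $\ell$.
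\end{definition}

Admissible words need not contain every letter of $C$. This is the source of the factor $e$ in Theorem~\ref{thm:support}. Since they all begin with $1$, we have $M\le K_n$. Lemma~\ref{lem:count} below shows in particular that $M_\ell>0$ for every $\ell$.

An admissible word $\tau$ is determined by the pair $(\tau\setminus A,\ \tau\setminus B)$. Indeed, either word gives the order of the letters outside $A\cup B$. By (A2), the letters of $\tau$ between two consecutive such letters are all in $A$ or all in $B$, so they can be read from one of the two words.

Let $Q$ be the number of words, and let $\iota$ be a bijection from the words to $\{0,\ldots,Q-1\}$. For a word $u$ put
\[
\kappa(u)=\sum_{\ell\in C\cap\supp(u)}2^\ell .
\]
This is an even integer, and it determines $C\cap\supp(u)$. For admissible $\tau$ define
\[
\alpha(\tau)=-Q^2\kappa(\tau)+Q\,\iota(\tau\setminus A),\qquad \beta(\tau)=\iota(\tau\setminus B),
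\]
and
\[
y(\tau)=\alpha(\tau)+\beta(\tau),\qquad h(\tau)=\alpha(\tau)-\beta(\tau).
\]
The key property of these definitions is that
\begin{equation}\label{eq:key}
\begin{aligned}
h(\tau)+y(\tau)&\ \text{ depends only on }\tau\setminus A,\\
h(\tau)-y(\tau)&\ \text{ depends only on }\tau\setminus B.
\end{aligned}
\end{equation}
On the other hand, the last two digits of $y(\tau)$ in base $Q$ determine both $\tau\setminus A$ and $\tau\setminus B$. So $y$ is injective on admissible words. List these words as $\tau_1,\ldots,\tau_M$ in increasing order of $y$, and write $y_j,h_j,\kappa_j$ for $y(\tau_j),h(\tau_j),\kappa(\tau_j)$. Then the $y_j$ are integers, and
\[
y_1<y_2<\cdots<y_M,\qquad \kappa_1\ge\kappa_2\ge\cdots\ge\kappa_M .
\]
Set
\[
Y=1+\max_j\max\{|y_j|,|h_j|\},\qquad H=10nY,
\]
and define $\lambda_1=0$ and $\lambda_{j+1}=\lambda_j-(\kappa_j+\kappa_{j+1})/2$.

The cost configuration $W$ consists of $M$ \textbf{blocks}, placed from left to right. The $j$th block has one point for each letter of $\tau_j$, and its colours spell $\tau_j$. The costs in the $j$th block are
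\begin{equation}\label{eq:costs}
\begin{array}{c|cccc}
\text{colour}&1&a\in A&b\in B&\ell\in C\\ \hline
\text{cost}&H\lambda_j+h_j&-y_j&y_j&H2^\ell j
\end{array}
\end{equation}
Every colour is used, and none is used more than $M\le K_n$ times. Let $v$ be the value function of $W$.

\begin{lemma}\label{lem:values}
Let $a\in A$, $b\in B$ and $1\le j\le M$.
\begin{enumerate}
\item[(i)] We have $v(ab)\ge0$ and $v(b)\ge1-Y$.
\item[(ii)] We have $v(\tau_j\setminus a)=v(\tau_j)+y_j$ and $v(\tau_j\setminus b)=v(\tau_j)-y_j$.
\item[(iii)] If $u$ is a rearrangement of $\tau_j$ which satisfies \textup{(A1)} but is not admissible, then $v(u)\ge v(\tau_j)+8nY$.
\end{enumerate}
\end{lemma}

\begin{proof}
An occurrence of $ab$ takes $a$ from some block $i$ and $b$ from some block $i'\ge i$. It costs $y_{i'}-y_i\ge0$. The bound on $v(b)$ is immediate from the choice of $Y$. This proves (i).

For the other two parts, fix $j$ and let $\psi(i)=\lambda_i+\kappa_j\,i$ for $1\le i\le M$. Then
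\[
\psi(i+1)-\psi(i)=\kappa_j-\frac{\kappa_i+\kappa_{i+1}}2 .
\]
The $\kappa_i$ are even and nonincreasing. So this difference is at most $-1$ if $\kappa_i>\kappa_j$, is at least $1$ if $\kappa_{i+1}<\kappa_j$, and is zero in the remaining case $\kappa_i=\kappa_{i+1}=\kappa_j$. Writing $\psi^*=\psi(j)$, we obtain
\begin{equation}\label{eq:psi}
\psi(i)=\psi^*\ \text{ if }\kappa_i=\kappa_j,\qquad \psi(i)\ge\psi^*+1\ \text{ otherwise}.
\end{equation}

Let $u$ be any word which begins with $1$, ends with a letter of $C$, and has $\kappa(u)=\kappa_j$. Call an occurrence of $u$ \textbf{pure} if it lies within a single block $i$ and $\kappa_i=\kappa_j$. Consider any occurrence of $u$. Suppose that it takes the letter $1$ from block $i$, and takes $\ell\in C\cap\supp(u)$ from block $i_\ell\ge i$. By \eqref{eq:costs} its cost is
\[
H\Big(\psi(i)+\sum_{\ell\in C\cap\supp(u)}2^\ell(i_\ell-i)\Big)+\xi,\qquad\text{where }|\xi|\le(2r+1)Y\le nY .
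\]
The last letter of $u$ is in $C$, so the sum is at least $1$ unless the whole occurrence lies in block $i$. By \eqref{eq:psi}, a pure occurrence therefore costs at most $H\psi^*+nY$, and any other occurrence costs at least $H\psi^*+9nY$. In particular, if $u$ has a pure occurrence, then $v(u)$ is attained by a pure occurrence.

If $\kappa_i=\kappa_j$, then $\tau_i$ and $\tau_j$ have the same set of letters. So the only pure occurrence of $\tau_j$ is block $j$ itself. The costs of its letters in $A\cup B$ cancel, and
\[
v(\tau_j)=H\psi^*+h_j .
\]
The word $\tau_j\setminus a$ has a pure occurrence in block $j$. If it has one in block $i$, then $\tau_i\setminus a=\tau_j\setminus a$, and so $\tau_i\setminus A=\tau_j\setminus A$. By \eqref{eq:key}, this occurrence costs
\[
H\psi^*+h_i+y_i=H\psi^*+h_j+y_j .
\]
In the same way, $\tau_j\setminus b$ has a pure occurrence, and each of its pure occurrences costs $H\psi^*+h_j-y_j$. This proves (ii).

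Finally, a word $u$ as in (iii) has no pure occurrence, since such an occurrence would be a whole block and $u$ would be admissible. Hence $v(u)\ge H\psi^*+9nY\ge v(\tau_j)+8nY$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Every cost configuration close to $W$ has at least $M_\ell$ points of colour $\ell$, for every $\ell\in[n]$.
\end{proposition}

\begin{proof}
Let $W'$ be close to $W$, with costs $w'$ and values $v'$. For each $j$, choose an occurrence $O_j$ of $\tau_j$ in $W'$ of cost $v'(\tau_j)$. We speak of $A$-points and $B$-points according to colour.

Deleting from $O_j$ its point $z$ of colour $\ell$ leaves an occurrence of $\tau_j\setminus\ell$. So $w'(z)\le v'(\tau_j)-v'(\tau_j\setminus\ell)$. By Lemma~\ref{lem:values}(ii),
\begin{equation}\label{eq:pin}
\begin{aligned}
w'(z)&\le-y_j+\tfrac15&&\text{for every $A$-point $z$ of $O_j$},\\
w'(z)&\le y_j+\tfrac15&&\text{for every $B$-point $z$ of $O_j$}.
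\end{aligned}
\end{equation}
Let $i<j$. By \eqref{eq:pin}, an $A$-point of $O_j$ and a $B$-point of $O_i$ have total cost at most $y_i-y_j+\frac25\le-\frac35$. But Lemma~\ref{lem:values}(i) gives $v'(ab)\ge-\frac1{10}$ for all $a\in A$ and $b\in B$. These two points therefore do not form an occurrence of a word $ab$. That is,
\begin{equation}\label{eq:separate}
\text{for $i<j$, every $B$-point of $O_i$ is to the left of every $A$-point of $O_j$.}
\end{equation}
Hence the part of $O_i$ which spells the core of $\tau_i$ lies strictly to the left of the part of $O_j$ which spells the core of $\tau_j$. These parts are pairwise disjoint, which proves the proposition for $\ell\ne1$.

For $\ell=1$, we show that $O_1,\ldots,O_M$ have distinct first points. Suppose that $O_i$ and $O_j$ have the same first point, where $i<j$. In $O_j$, replace the $B$-points by the $B$-points of $O_i$. The new points are to the right of the common first point. By \eqref{eq:separate}, they are to the left of all $A$-points of $O_j$. So we obtain an occurrence of a rearrangement $u$ of $\tau_j$ which satisfies (A1) and violates (A3).

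Each new point costs at most $Y$, by \eqref{eq:pin}. Each removed point costs at least $-Y$, by Lemma~\ref{lem:values}(i) and closeness. Therefore $v'(u)\le v'(\tau_j)+2rY$, and so
\[
v(u)\le v(\tau_j)+nY+\tfrac15 .
\]
This contradicts Lemma~\ref{lem:values}(iii).
\end{proof}

\begin{lemma}\label{lem:count}
For every $\ell\in[n]$ we have $M_\ell\ge(1-5n^{-1/3})K_n>0$.
\end{lemma}

\begin{proof}
Since $M_1\ge M_\ell$, we may assume that $\ell\ne1$. Let $\pi$ be a uniformly random ordering of $\{2,\ldots,n\}$. Independently, let $J\in\{0,\ldots,n-1\}$ have law $\P(J=j)=(n-1)!/(j!\,K_n)$, and note that $\E J\le1$. Let $\tau$ be the letter $1$ followed by the first $n-1-J$ letters of $\pi$. Then $\tau$ is uniform among the $K_n$ words beginning with $1$.

The word $\tau$ is admissible and has $\ell$ in its core unless one of the following events occurs.
\begin{enumerate}
\item One of the last $\min\{J+1,n-1\}$ letters of $\pi$ lies in $A\cup B\cup\{\ell\}$. This has probability at most $(2r+1)\E(J+1)/(n-1)\le(4r+2)/(n-1)$.
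\item A letter of $A$ is adjacent in $\pi$ to a letter of $B$. This has probability at most $2r^2/(n-1)$.
\item In $\pi$, the letter $\ell$ strictly precedes every letter of $A$, or strictly follows every letter of $B$. This has probability at most $2/(r+1)$.
\end{enumerate}
Put $\rho=(n-1)^{1/3}\ge5$, so that $4\rho/5\le r+1\le\rho$. The three probabilities sum to at most
\[
\frac{2(r+1)^2}{n-1}+\frac2{r+1}\le\frac{9}{2\rho}\le5n^{-1/3}<1,
\]
where we used $n\ge126$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
The upper bound is Lemma~\ref{lem:cara}. Let $\cH_n$ be the set of achievable laws all of whose realisations satisfy $|\supp\mu_i|\ge(1-5n^{-1/3})K_n$ for all $i$. For $n\le125$ this condition is vacuous, so $\cH_n=\cA_n$. For $n\ge126$, apply Lemma~\ref{lem:transfer} to $W$. By Proposition~\ref{prop:rigid} and Lemma~\ref{lem:count}, the resulting law belongs to $\cH_n$. Thus $\cH_n$ is nonempty for every $n\ge2$, and the lower bound on $k(n)$ follows.

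Next we show that $\cH_n$ is relatively open. By Lemma~\ref{lem:cara}, a law belongs to $\cA_n\setminus\cH_n$ exactly when it can be obtained from a configuration with at most $K_n$ points of every colour and fewer than $(1-5n^{-1/3})K_n$ points of some colour. There are finitely many such sequences of colours. For each of them, allowing zero masses, the laws obtained form a polynomial image of a compact product of simplices. So $\cA_n\setminus\cH_n$ is compact and semialgebraic, and $\cH_n$ is semialgebraic and relatively open.

Finally, take $p\in\cH_n$ and a finitely supported realisation of it. Its sequence of colours is a subsequence of $c_1,\ldots,c_L$ for some $L\ge N$. Hence $p=P_L(t^0)$ for some $t^0\in[0,\infty)^L$ with all $Z_i(t^0)>0$. Since $P_L$ is continuous at $t^0$, it maps some nonempty open subset of $(0,\infty)^L$ into $\cH_n$. By Proposition~\ref{prop:rank}, this subset contains a point at which $\rank DP_L\ge d(n)$. Proposition~\ref{prop:jacobian} and the bound $\dim\cA_n\le d(n)$ now give $\dim\cH_n=d(n)$.
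\end{proof}

\section{Open Problems}

\begin{enumerate}
\item What is the exact value of $k(n)$? Theorem~\ref{thm:support} shows that $1-k(n)/K_n=O(n^{-1/3})$, and we have no reason to think that this rate is sharp.
\item What is the dimension when $|\supp\mu_i|\le k_i$ for an arbitrary vector $(k_1,\ldots,k_n)$? Theorem~\ref{thm:dimension} covers the case in which the $k_i$ differ by at most one. Its proof relies on cyclic symmetry.
\item How many atoms does a typical law need? Equip $\cA_n$ with $d(n)$-dimensional Hausdorff measure. By Theorems~\ref{thm:dimension} and~\ref{thm:support}, the least sufficient $k$ is $(1+o(1))e(n-2)!$ on one set of positive measure and $(1+o(1))e(n-1)!$ on another. Which order of magnitude holds for most of the measure?
\end{enumerate}

\appendix

\section{Semialgebraic dimension}\label{app:dim}

A subset of $\R^m$ is \textbf{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. We use the following facts from \cite[Chapter 2]{bcr}. The image of a semialgebraic set under a polynomial map is semialgebraic and has no larger dimension. Dimension is monotone under inclusion, and the dimension of a finite union is the largest dimension of its members. A semialgebraic subset of $\R^d$ with nonempty interior has dimension $d$.

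Each $\cA_{n,k}$ is a finite union of polynomial images of products of simplices, so it is semialgebraic. By Lemma~\ref{lem:cara}, so is $\cA_n$. We also need the following standard criterion, which is used in the same way in \cite{turvey}.

\begin{proposition}\label{prop:jacobian}
Let $U\subset\R^L$ be open, let $S\subset\R^m$ be semialgebraic, and let $P:U\to\R^m$ be smooth with $P(U)\subset S$. If $\rank DP(t)\ge d$ for some $t\in U$, then $\dim S\ge d$.
\end{proposition}

\begin{proof}
Choose $d$ rows and $d$ columns of $DP(t)$ which form an invertible matrix. Vary only the $d$ chosen input coordinates, and project onto the $d$ chosen output coordinates. By the inverse function theorem, the projection of $S$ has nonempty interior in $\R^d$. Hence $\dim S\ge d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abels}
H.~Abels and E.~B.~Vinberg.
On free two-step nilpotent Lie semigroups and inequalities between random variables.
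\emph{J. Lie Theory}, 29(1):79--87, 2019.

\bibitem{babson}
E.~Babson, M.~Duchin, A.~Iseli, P.~Poggi-Corradini, D.~Thurston and J.~Tucker-Foltz.
Models of random spanning trees.
arXiv:2407.20226.

\bibitem{bcr}
J.~Bochnak, M.~Coste and M.-F.~Roy.
\emph{Real Algebraic Geometry}.
Springer, 1998.

\bibitem{toric}
L.~Colmenarejo, F.~Galuppi and M.~Micha{\l}ek.
Toric geometry of path signature varieties.
arXiv:1903.03779.

\bibitem{dice}
T.~Gaven\v{c}iak, B.~Haeupler and V.~Rozho\v{n}.
General constructions of permutation-fair dice.
arXiv:2610.15421, 2026.

\bibitem{krener}
A.~J.~Krener.
A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems.
\emph{SIAM J. Control}, 12:43--52, 1974.

\bibitem{milnor}
J.~Milnor.
Link groups.
\emph{Ann. of Math.}, 59:177--195, 1954.

\bibitem{podobryaev}
A.~V.~Podobryaev.
Attainable set for rank 3 step 2 free Carnot group with positive controls.
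arXiv:2203.02267.

\bibitem{richter}
H.~Richter.
Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten.
\emph{Bl\"atter der Deutschen Gesellschaft f\"ur Versicherungsmathematik}, 3:147--162, 1957.

\bibitem{turvey}
L.~Turvey.
Permutations from ranking independent random variables.
arXiv:2610.11895, 2026.

\end{thebibliography}

\end{document}
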